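\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\NN}{\langle{\cal N}\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{{\cal F}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Exact exponents for the anisotropic covering\\ of Sierpinski fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wilkinson, Kennard and Morgan characterised a planar fractal by the mean mass $\epsilon^{\beta(\alpha)}$ of an optimally oriented ellipse with semi-axes $\epsilon$ and $\epsilon^\alpha$. For sets which are not Cartesian products they could only estimate $\beta$ numerically. We prove that $\beta(\alpha)=\log_3\frac{32}{11}+\alpha\log_3\frac{11}{4}$ for the Sierpinski carpet, and obtain exact values for the Sierpinski gasket and other examples. For any substitution fractal with a square mask, we show that optimising the orientation at each point gives the same exponent as the best fixed orientation, provided that some projection has at most half the correlation dimension of the fractal. Without a proviso this statement is false. We also prove the conjectured bound $\beta(\alpha)\ge D_2-1+\alpha$ for every compactly supported measure.
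\end{abstract}

\section{Introduction}
\label{sec:1}

Consider the two fractals obtained by repeatedly substituting each of the masks
\begin{equation}
\label{eq:masks}
\begin{matrix}\bullet&\circ&\bullet\\ \bullet&\circ&\bullet\\ \bullet&\circ&\bullet\end{matrix}
\qquad\qquad\qquad
\begin{matrix}\circ&\bullet&\circ\\ \bullet&\bullet&\bullet\\ \bullet&\bullet&\circ\end{matrix}
\end{equation}
into its own filled cells. Both have dimension $\ln 6/\ln 3$. The first is the product of a Cantor set and a line, and it is clear how to orient a thin ellipse so that it covers a large part of the set. The second has many competing directions, and the best choice varies with the position and the size of the ellipse. In this paper we calculate how much of such a set can be covered.

The question was posed by Wilkinson, Kennard and Morgan \cite{WKM}. Let $\mu$ be a compactly supported probability measure on the plane, let $0<\alpha<1$, and put $\delta=\epsilon^\alpha$. The mean fraction of points under an optimal cover, and its exponent, are
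\begin{equation}
\label{eq:def}
\NN=\int\sup_{E}\mu(E)\,{\rm d}\mu(x)\ ,\qquad
\beta(\alpha)=\lim_{\epsilon\to0}\frac{\ln\NN}{\ln\epsilon}\ ,
\end{equation}
where $E$ runs over the ellipses centred on $x$ with semi-axes $\epsilon$ and $\delta$. We write $\underline\beta$ and $\overline\beta$ for the lower and upper limits. The simulations in \cite{WKM} indicate that $\beta(\alpha)$ distinguishes sets with equal correlation dimension $D_2$. That paper also gives a heuristic formula for Cartesian products, related to the partial dimensions of Grassberger and Procaccia \cite{GP,Gra}, and proposes the lower bound $D_2-1+\alpha$. It leaves open the proof of this bound, the existence of $\beta$, and the calculation of $\beta$ for sets which are not products. A mathematical formulation of the approach was later discussed by O'Neil \cite{ONe}.

Much more is known when the direction is held fixed. Rational directions have been analysed for the Sierpinski carpet and gasket \cite{MS,BFS}, and the results of Hochman and Shmerkin \cite{Hoc,Shm} show that irrational directions are not exceptional. D\c abrowski, Orponen and Wang \cite{DOW} estimated how much of a set can be covered by heavy lines in a typical direction. However, a fixed direction only gives an upper bound on $\beta$. The supremum in (\ref{eq:def}) is inside the integral, so that each point chooses between about $\delta/\epsilon$ orientations. Bounding the mass of the heaviest ellipse does not settle the matter either: the carpet contains line segments, and that method gives only $D_2-1+\alpha$. We know of no earlier evaluation of $\beta$ for the carpet or the gasket.

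We obtain three results. The first is that the proposed lower bound holds for every $\mu$:
\begin{equation}
\label{eq:R1}
\underline\beta(\alpha)\ge D_2-1+\alpha\ ,
\end{equation}
where $D_2$ is the lower correlation dimension. This is a short consequence of a maximal inequality of C\'ordoba \cite{Cor}.

The main results concern substitution fractals with a square mask. Take an integer $N\ge2$ and a set $\Lambda\subset\{0,\ldots,N-1\}^2$ of $M\ge2$ digits. Let $\mu$ be the distribution of $\sum_{j\ge1}d^{(j)}N^{-j}$, where the digits $d^{(j)}$ are independent and uniform on $\Lambda$. Its dimension is $D=\ln M/\ln N$. Let $D_{\min}$ be the infimum of the correlation dimensions of its orthogonal projections onto lines. Our second result is that \emph{for every mask with $D_{\min}\le D/2$ the exponent exists, and}
\begin{equation}
\label{eq:R2}
\beta(\alpha)=D_{\min}+\alpha\,(D-D_{\min})\ .
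\end{equation}
This is the exponent given by the best fixed orientation. For all other masks we bound the possible deviation from (\ref{eq:R2}), and we give a mask for which (\ref{eq:R2}) is false.

The most familiar examples have $D_{\min}$ slightly greater than $D/2$, and they require a further argument. Our third result is that \emph{the exponent exists and takes the following values:}
\begin{equation}
\label{eq:R3}
\beta(\alpha)=\begin{cases}
\log_3\frac{32}{11}+\alpha\log_3\frac{11}{4}&\text{(i) any $3\times3$ mask with one cell deleted,}\\[3pt]
\log_3\frac{18}{7}+\alpha\log_3\frac{7}{3}&\text{(ii) the second mask in (\ref{eq:masks}),}\\[3pt]
\log_3\frac{25}{11}+\alpha\log_3\frac{11}{5}&\text{(iii) the Vicsek cross,}\\[3pt]
\log_2\frac{9}{5}+\alpha\log_2\frac{5}{3}&\text{(iv) the Sierpinski gasket.}
\end{cases}
\end{equation}
The Vicsek cross is the $3\times3$ mask with its corners deleted, and the gasket has $N=2$, $\Lambda=\{(0,0),(1,0),(0,1)\}$. Case (i) includes the Sierpinski carpet, which is set A of \cite{WKM}, and also set B of that paper. Case (ii) is set E.

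Section \ref{sec:2} proves (\ref{eq:R1}) and reduces the other questions to counting points in tubes. Section \ref{sec:3} proves (\ref{eq:R2}). Its principal outside ingredient is a projection theorem from a recent preprint of Wu \cite{Wu} (a related theorem is due to Orponen \cite{Orp}). Section \ref{sec:4} proves (\ref{eq:R3}).

\section{Some preliminary bounds}
\label{sec:2}

We start with (\ref{eq:R1}). Let $f(z)=\mu(B(z,\epsilon))/\pi\epsilon^2$, and let $f^*(z)$ be the largest average of $f$ over a $6\delta\times6\epsilon$ rectangle centred on $z$. C\'ordoba's inequality \cite{Cor} gives $\|f^*\|_2\le C[\ln(3\delta/\epsilon)]^2\|f\|_2$. If $|z-x|\le\epsilon$, the $\epsilon$-neighbourhood of an ellipse $E$ centred on $x$ lies in one of these rectangles, so that $\mu(E)\le36\,\epsilon\delta f^*(z)$. Averaging over $z\in B(x,\epsilon)$ and then over $x$ gives
\begin{equation}
\NN\le36\,\epsilon\delta\int ff^*\,{\rm d}z
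\le C'[\ln(3\delta/\epsilon)]^2\,\frac{\delta}{\epsilon}\int\mu(B(x,2\epsilon))\,{\rm d}\mu(x)\ .
\end{equation}
The last integral is at most $\epsilon^{D_2-o(1)}$, which proves (\ref{eq:R1}).

From now on $\mu$ is a substitution fractal, and $\log$ denotes the logarithm to base $N$. Let $K_n$ be the set of the $M^n$ points $\sum_{j\le n}d^{(j)}N^{-j}$. For $z\in K_n$ we write $z_{\le i}$ for the truncation to $i$ digits. If $J=(i,i+L]$ is a block of digit positions, $z_J\in K_L$ is the point formed from the digits in $J$. The same notation is used for integer translates of $K_n$, the integer part being kept in $z_{\le i}$. We project along lines of slope $\theta\in[-1,1]$ by means of $\pi_\theta(z)=z_2-\theta z_1$. Steeper lines are treated by transposing the mask.

Let $S_n(\theta)$ be the number of ordered pairs of points of $K_n$ with the same value of $\fl{N^n\pi_\theta}$. (Pairs of equal points are always included in such counts.) By the Cauchy--Schwarz inequality, the number of pairs for which $\pi_\theta(z-z')$ lies in any given interval of length $O(N^{-n})$ is $O(S_n)$. Hence $S_{n+n'}\le CS_nS_{n'}$, and the limit
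\begin{equation}
\kappa(\theta)=\lim_{n\to\infty}\frac1n\log S_n(\theta)-D
\end{equation}
exists. The correlation sum of the projected measure is comparable to $M^{-2n}S_n$, so its correlation dimension is $D-\kappa(\theta)$. In particular $\kappa(\theta)\ge\max(0,D-1)$. We write $\kappa=D-D_{\min}$ for the supremum over all directions.

To describe a variable orientation, associate with each $\ell=(\theta,c)\in(N^{-n}\Z)^2$, $|\theta|\le1$, the tube
\begin{equation}
T_n(\ell)=\{z:\ |\pi_\theta(z)-c|\le10N^{-n}\}\ .
\end{equation}
Let $\ell_m=(\theta_m,c_m)$ be obtained by rounding down to multiples of $N^{-m}$. The width is chosen so that $z\in T_n(\ell)$ and $|z_1|\le2$ imply $z_{\le m}\in T_m(\ell_m)$ for $m\le n$. Define
\begin{equation}
\label{eq:Phi}
\Phi(n)=\max_{v}\ M^{-n}\sum_{x\in K_n+v}\ \max_{\ell:\,x\in T_n(\ell)}|K_n\cap T_n(\ell)|\ ,\qquad
\gamma=\limsup_{n\to\infty}\frac{\log\Phi(n)}{n}\ ,
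\end{equation}
where the outer maximum is over $v\in\{-1,0,1\}^2$, and also over the mask and its transpose. We claim that
\begin{equation}
\label{eq:sandwich}
D-(1-\alpha)\gamma\ \le\ \underline\beta(\alpha)\ \le\ \overline\beta(\alpha)\ \le\ D-(1-\alpha)\kappa\ .
\end{equation}
For the first inequality, take the largest integers $p$, $n$ with $N^{-p}\ge2\delta$ and $N^{-p-n}\ge\epsilon$. An ellipse meets at most nine grid squares of side $N^{-p}$. When one of these is enlarged to the unit square, the truncations of the centre and of all the covered points lie in a single tube, possibly transposed. Thus $\NN\le18M^{-p-n}\Phi(n)$. For the last inequality, take $N^{-p}$ and $N^{-p-n}$ to be small multiples of $\delta$ and $\epsilon$, and give every ellipse the slope $\theta$. Two points cover each other if their first $p$ digits agree and their next $n$ digits form a pair counted by $S_n(\theta)$. Thus $\NN\ge M^{-p-2n}S_n(\theta)$. In both cases $M^{-p-n}\asymp\epsilon^D$ and $N^n\asymp\epsilon^{\alpha-1}$, which gives (\ref{eq:sandwich}).

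It follows that $\gamma\ge\kappa\ge\max(0,D-1)$, and that (\ref{eq:R2}) holds whenever $\gamma=\kappa$. This equality is immediate for a product of sets of dimensions $D_x\le D_y$. A tube then contains $O(N^{nD_y})$ points of $K_n$, and the vertical direction attains this exponent. We recover the formula $\beta=D_x+\alpha D_y$ proposed in \cite{WKM}.

We shall need two facts about $\kappa(\theta)$. The first is known:
\begin{equation}
\label{eq:irr}
\kappa(\theta)=\max(0,D-1)\qquad\text{for irrational }\theta\ .
\end{equation}
Shmerkin's theorem \cite[Theorem 6.2]{Shm} shows that the self-similar measure $\pi_\theta\mu$ has correlation dimension $\min(1,D)$ if, for some $C$ and infinitely many $n$, distinct points of $K_n$ have projections at least $N^{-Cn}$ apart. If $N^n\le q<N^{n+1}$ for the denominator $q$ of a continued fraction convergent of $\theta$, they are at least $N^{-n}/2q$ apart, so the hypothesis holds (compare \cite{Hoc}).

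For rational slopes we use congruences, in the spirit of Kenyon \cite{Ken}. Given a finite multiset $W$ of integers, let $A_r(W)$ be the number of ordered pairs of words $(u_0,\ldots,u_{r-1})\in W^r$ whose values $\sum_ju_jN^j$ are congruent modulo $N^r$. By the Cauchy--Schwarz inequality, no residue of the difference of two values occurs more often than zero. Choosing the least significant letters first therefore gives $A_{r+r'}\le A_rA_{r'}$. If $\pi_\theta$ is proportional to $F(z)=a_1z_1+a_2z_2$, with coprime integers $a_1,a_2$, then $F(N^n(z-z'))$ is bounded for the pairs counted by $S_n(\theta)$. Hence $S_n(\theta)\le C_\theta A_n(F(\Lambda))$, where $F(\Lambda)$ is taken with multiplicity, and
\begin{equation}
\label{eq:rat}
N^{D+\kappa(\theta)}\le\inf_r A_r(F(\Lambda))^{1/r}\ .
\end{equation}

These facts let us show that (\ref{eq:R2}) can fail. Take $N=101$, and let $\Lambda$ consist of the cells $(j,j^2\bmod101)$ together with $(1,0),\ldots,(9,0)$, so that $M=110$. Modulo $101$, a line which is not horizontal contains at most three cells, while the rows give $A_1=10^2+50\cdot2^2=300$. Thus $A_1\le3M$ in every rational direction, and (\ref{eq:irr}), (\ref{eq:rat}) give $\kappa\le\log3$.

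Now let $N^{-p}$ and $N^{-p-2m}$ be small multiples of $\delta$ and $\epsilon$. With probability $1/M$ the digit of $x$ in position $p+1$ is $(0,0)$. Consider the points which have $(9,0)$ in that position, agree with $x$ in the other positions up to $p+m$, and have their next $m$ digits in the bottom row. They have mass $10^mM^{-p-2m}$, and lie in a horizontal $N^{-p-m}\times N^{-p-2m}$ rectangle. A line from $x$ to this rectangle has slope $O(N^{-m})$, so it passes within $O(N^{-p-2m})$ of every point of the rectangle. One ellipse therefore covers them all, and
\begin{equation}
\label{eq:counter}
\overline\beta(\alpha)\le D-(1-\alpha)\log\sqrt{10}<D-(1-\alpha)\kappa\ .
\end{equation}
In this example a point gains by aiming its ellipse at a short, dense segment elsewhere in the set.

\section{Entropy of the optimal covers}
\label{sec:3}

The points covered in the last example all share a long string of digits. We shall show that a gain over a fixed orientation requires such a set of `frozen' positions, and then estimate what they cost.

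We use Shannon entropy $H$ and mutual information $I$, to base $N$. One random variable \emph{nearly determines} another if it leaves $O(1)$ possibilities for it. Jensen's inequality gives $H(\xi)+\E\log g(\xi)\le\log\sum_zg(z)$ for a positive function $g$ on a finite set containing the values of $\xi$. In particular, for any map $f$ on this set,
\begin{equation}
\label{eq:pairs}
H(\xi)+H(\xi\,|\,f(\xi))\le\log\#\{(z,z'):f(z)=f(z')\}\ .
\end{equation}

First we put Wu's theorem into the form which we need. A \emph{CP-distribution} is the law of a pair $(\nu,z)$, where $\nu$ is a probability measure on $[0,1)^2$, with two properties. Given $\nu$, the point $z$ has law $\nu$. Also, the law of the pair is invariant under the magnification map, which conditions $\nu$ on the dyadic quarter containing $z$ and enlarges that quarter to the unit square. The ergodic components of a CP-distribution are CP-distributions, and for an ergodic one almost every $\nu$ is exact dimensional, with a constant dimension $s$ \cite{Fur,HS}. Wu proved \cite[Theorem 1.5]{Wu} that for an ergodic CP-distribution, and for each $t$ outside a countable set,
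\begin{equation}
\label{eq:Wu}
\dim_{\rm H}\pi_t\nu=\min(1,s)\qquad\text{for almost every }\nu\ .
\end{equation}

Call $i\ge0$ a \emph{level} if $N^i$ is an integer power of two. For a level $L$, let $H_L(\nu)$ be the entropy of $\nu$ on the grid of spacing $N^{-L}$. Fix $0<\eta<1$ and $C$. Suppose that, for a sequence $k\to\infty$, we have finitely valued random variables $Z\in\mathbb{R}^2$, $t\in[0,1]$ and $\omega$, such that
\begin{equation}
\label{eq:spread}
\mathbb{P}(t\in U\,|\,Z,\omega)\le C|U|^\eta\qquad\text{for all intervals $U$ of length }|U|\ge N^{-k}\ .
\end{equation}
Let $\nu_i$ be the conditional law of the fractional part $\{N^iZ\}$, given $\F_i=(\omega,\fl{N^iZ})$. \emph{Then there is a level $L\ge1/\eta$ such that, for infinitely many terms of the sequence, after translating $Z$ by a suitable constant vector,}
\begin{equation}
\label{eq:proj}
\E\big[\min\{L,H_L(\nu_i)\}-H_L(\pi_t\nu_i)\big]^+\le\eta L
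\end{equation}
\emph{on average over the levels $i\le k$.}

To prove this we use the limiting procedure of Hochman and Shmerkin \cite{HS}, keeping track of $t$. Add to $Z$ an independent uniform vector in $[0,1)^2$, and include this vector in $\omega$. Choose a level $i\le k$ uniformly, and pass to a subsequence along which $(\nu_i,\{N^iZ\},t)$ converges in law to a triple $(\nu,z,t)$. Given $\nu$, the point $z$ still has law $\nu$. Since $z$ is uniformly distributed, $\nu$ almost surely gives no mass to the boundaries of dyadic squares. The magnification map is therefore almost surely continuous, and the limiting law is invariant under magnification with $t$ held fixed. In particular $(\nu,z)$ has a CP-distribution.

For bounded $\varphi\ge0$, the function $\E[\varphi(t)\,|\,\nu,z]$ is the density of one invariant measure with respect to another, so it is invariant. The conditional law of $t$ thus depends only on the ergodic component of $(\nu,z)$. It has no atoms, because (\ref{eq:spread}) passes to the limit. By (\ref{eq:Wu}) and Fubini's theorem, almost surely $H_L(\nu)/L\to s$ and $\liminf H_L(\pi_t\nu)/L\ge\min(1,s)$, where $s$ is the dimension of the component. The expectation in (\ref{eq:proj}) is therefore $o(L)$ for the limiting law. Each entropy in it is within $O(1)$ of a continuous function of $(\nu,t)$, as is seen by averaging over translations of the grid. So (\ref{eq:proj}) holds for a large fixed $L$ and all sufficiently late terms of the subsequence. Finally, we fix a value of the random translation for which it holds.

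We can now describe the optimal covers. For a random point $y\in K_n$ and a random tube $\ell$, let $h_j$ be the entropy of the $j$th digit of $y$, given $\ell$ and the earlier digits. Write $h_J=\sum_{j\in J}h_j$, so that $H(y|\ell)=h_{(0,n]}$. \emph{After transposing the mask if necessary, there is a sequence $n\to\infty$ for which we can find a translation $v\in\{-1,0,1\}^2$, random variables $x\in K_n+v$, $y\in K_n$ and $\ell=(\theta,c)$ with $x,y\in T_n(\ell)$, and a non-random set $B\subset\{1,\ldots,n\}$ of size $b$, made up of $o(n)$ intervals, such that}
\begin{align}
H(x)+H(y|\ell)&\ge(D+\gamma)n-o(n)\ ,\label{eq:a}\\
H(y)+H(y|\ell)&\ge(D+\gamma)(n-b)+2\gamma b-o(n)\ ,\label{eq:b}\\
h_B&=o(n)\ .\label{eq:c}
\end{align}
\emph{Moreover, any prescribed function of $\theta$ with $n^{O(1)}$ values may be assumed to be constant.} The useful feature of (\ref{eq:b}) is that the centre $x$ has been eliminated.

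By a diagonal argument it suffices to fix a small $\eta$, and to obtain these properties for infinitely many $n$ with $O(\sqrt\eta)n$ in place of $o(n)$. Take a sequence along which $\Phi(n)=N^{\gamma n+o(n)}$, and let $\ell(x)$ be the maximising tube in (\ref{eq:Phi}). By the pigeonhole principle there are a number $R$ and a set $X\subset K_n+v$, with $|X|R\ge N^{(D+\gamma)n-o(n)}$, such that on $X$ the prescribed function is constant and the tubes contain between $R$ and $2R$ points. Choose $x$ uniformly in $X$, put $\ell=\ell(x)$, and choose $y$ uniformly in $K_n\cap T_n(\ell)$. Then
\begin{equation}
\label{eq:atoms}
\text{each value of $(x,y)$ has probability at most }N^{-(D+\gamma)n+o(n)}\ .
\end{equation}
This implies (\ref{eq:a}), because $H(x,y)\le H(x)+H(y|\ell)$.

Next we find the scale at which the tubes through $y$ begin to spread out, by a selection resembling Wolff's two-ends reduction \cite{Wol}. For each value of $y$, start with the conditional law $\sigma$ of $\theta$. Among the half-open grid intervals $U$ of length $N^{-m}$, $0\le m\le n$, choose one which maximises $N^{\eta m}\sigma(U)$. Remove the piece $\sigma|_U$, and repeat with the remaining measure until its mass is less than $\frac12$. Comparison with the three intervals of unit length shows that each piece has mass at least $N^{-\eta n}/6$, so there are at most $6N^{\eta n}$ pieces. By maximality, a piece on an interval of length $N^{-m}$ has at most a fraction $N^{-\eta j}$ of its mass in any grid interval of length $N^{-m-j}$, for $j\le n-m$.

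For some $m$, the event that $\theta$ belongs to a piece of length $N^{-m}$ has probability at least $1/(2n+2)$. We condition on this event, which preserves (\ref{eq:atoms}), and put
\begin{equation}
k=n-m\ ,\quad\omega=\theta_m\ ,\quad t=N^m(\theta-\theta_m)\ ,\quad Z=\big(y_1,\,N^m(y_2-\theta_my_1)\big)\ .
\end{equation}
Then (\ref{eq:spread}) holds with $C=2N$. Since $(y,\theta_m)$ nearly determines $c_m$, we also have
\begin{equation}
\label{eq:few}
H(\ell_m|y)\le\eta n+O(1)\ .
\end{equation}

We now construct a random set $B\subset\{1,\ldots,k\}$ for which
\begin{equation}
\label{eq:info}
I(y;\ell\,|\,\ell_m)\ge k-\E|B|-O(\eta)n\ .
\end{equation}
If $k\le\eta n$ for infinitely many $n$, we take those $n$ and let $B$ be empty. Otherwise we apply (\ref{eq:proj}), translating $Z$ accordingly. Choose a residue class of levels modulo $L$ on which (\ref{eq:proj}) still holds on average, and consider the corresponding blocks $(i,i+L]\subset(0,k]$. Let $\xi_i=\fl{N^L\{N^iZ\}}$, so that $\F_{i+L}$ is equivalent to $(\F_i,\xi_i)$. Let $g_i$ be the entropy $H(\xi_i|\ell)$ calculated conditionally on the value of $\F_i$. Both $g_i$ and $H_L(\nu_i)$ are functions of $\F_i$, and $g_i\le H_L(\nu_i)$.

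Because $y\in T_n(\ell)$, the tube determines $\pi_tZ$ to within $O(N^{-k})$. Given $\F_i$, it therefore determines $t'=N^{-L}\fl{N^Lt}$ and nearly determines $\fl{\pi_{t'}\xi_i}$. Hence, conditionally on $\F_i$,
\begin{equation}
\label{eq:gi}
g_i\le H(\xi_i\,|\,t')-H(\fl{\pi_{t'}\xi_i}\,|\,t')+O(1)\ .
\end{equation}
If $\xi_i$ and $t'$ were conditionally independent, the right-hand side would equal
\[
H_L(\nu_i)-\E[H_L(\pi_t\nu_i)\,|\,\F_i]+O(1)\ .
\]
The chain rule gives $\sum_iI(\xi_i;t'|\F_i)\le H(t')\le L$, while the number of blocks tends to infinity and the ranges of $\xi_i$ and $t'$ are fixed finite sets. By Pinsker's inequality and the uniform continuity of entropy, the total expected absolute error made by assuming independence in (\ref{eq:gi}) is $o(n)$. Using (\ref{eq:proj}) and $L\ge1/\eta$, we obtain
\begin{equation}
\label{eq:gi2}
g_i\le[H_L(\nu_i)-L]^++e_i\ ,\qquad e_i\ge0\ ,\qquad\sum_i\E e_i=O(\eta)n\ .
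\end{equation}
Call a block \emph{frozen} if $H_L(\nu_i)<L$, and let $B$ be the set of integers in frozen blocks. For any other block, $H_L(\nu_i)-g_i\ge L-e_i$. Therefore
\[
I(y;\ell\,|\,\F_0)\ge\sum_iI(\xi_i;\ell\,|\,\F_i)=\sum_i\E[H_L(\nu_i)-g_i]\ge k-\E|B|-O(\eta)n\ .
\]
Since $\F_0$ and $\ell_m$ nearly determine each other, this proves (\ref{eq:info}).

To eliminate $x$, we apply the definition of $\gamma$ at the coarser scale $m$. The point $x_{\le m}$ lies in $T_m(\ell_m)$, so $H(x_{\le m}|\ell_m)$ is at most the mean logarithm of the largest number of points of $K_m+v$ in a tube through $x_{\le m}$. Integer translations preserve the family of tubes, so Jensen's inequality gives
\[
H(x_{\le m})+H(x_{\le m}|\ell_m)\le Dm+\log\Phi(m)\le(D+\gamma)m+o(n)\ .
\]
We also have $H(x_{\le m})\le H(\ell_m)+H(x_{\le m}|\ell_m)$ and $H(x)\le H(x_{\le m})+Dk$. Thus $2H(x)\le H(\ell_m)+(D+\gamma)m+2Dk+o(n)$, and (\ref{eq:a}) implies
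\begin{equation}
\label{eq:CS}
H(\ell_m)+2H(y|\ell)\ge(D+\gamma)m+2\gamma k-o(n)\ .
\end{equation}
Insert (\ref{eq:few}), (\ref{eq:info}) and (\ref{eq:CS}) into the identity
\[
H(y)+H(y|\ell)=H(\ell_m)+2H(y|\ell)+I(y;\ell\,|\,\ell_m)-H(\ell_m|y)\ .
\]
Because $\gamma\ge D-1$ and $k\ge|B|$, the result is
\begin{align}
H(y)+H(y|\ell)&\ge(D+\gamma)n+(\gamma+1-D)k-\E|B|-O(\eta)n\nonumber\\
&\ge(D+\gamma)n-(D-\gamma)\E|B|-O(\eta)n\ .\label{eq:bav}
\end{align}

It remains to fix the value of $B$. This set consists of at most $\eta n$ intervals and takes at most $N^{\eta n}$ values. By (\ref{eq:bav}), inequality (\ref{eq:b}) holds on average over these values, with error $O(\eta)n$, when the entropies are conditioned on the value of $B$.

The same is true of (\ref{eq:c}). Given $\ell$, the variables $\F_i$ and $y_{\le\fl i}$ nearly determine each other for $i\le k$, since each specifies $y_1$ to within $O(N^{-i})$. Conditioning on $B$ leaves no more entropy, on average, than conditioning only on the event that a particular block is frozen. That event is determined by $\F_i$, and $g_i\le e_i$ when it occurs. The expected contribution of the block to $h_B$ is therefore at most $\E e_i+O(1)$, and these contributions sum to $O(\eta)n$.

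Discard the values of $B$ which have probability less than $N^{-2\eta n}$, and those for which $h_B>\sqrt\eta\,n$. Their total probability is $O(\sqrt\eta)$. Both sides of (\ref{eq:b}) are $O(n)$, so one of the remaining values satisfies (\ref{eq:b}) with error $O(\sqrt\eta)n$. Conditioning on this value increases the probabilities in (\ref{eq:atoms}) by at most $N^{2\eta n}$, so (\ref{eq:a}) survives as well. This completes the proof of (\ref{eq:a})--(\ref{eq:c}).

We compare these lower bounds with upper bounds on short blocks. Prescribe the value of $\fl{n\theta}$, and pass to a subsequence along which $\theta$ converges uniformly to a constant $\theta_*$. Cut $(0,n]$ into blocks $J=(i,i+L]$, where $L$ now denotes a fixed large integer. For large $n$, the pair $(\ell,y_{\le i})$ nearly determines $f(y_J)=\fl{N^L\pi_{\theta_*}y_J}$. So $h_J\le H(y_J|f(y_J))+O(1)$. Applying (\ref{eq:pairs}), and noting that $f$ takes each value $O(N^L)$ times, we find
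\begin{equation}
\label{eq:block}
H(y_J)+h_J\le\log S_L(\theta_*)+O(1)\ ,\qquad h_J\le L+O(1)\ .
\end{equation}
All but $o(n)$ of the blocks are either contained in $B$ or disjoint from it. We use $H(y_J)\le DL$ and (\ref{eq:c}) for the former, and (\ref{eq:block}) for the latter. Summing over blocks, and letting $L\to\infty$ after $n\to\infty$, gives
\begin{equation}
\label{eq:upper}
H(y)+H(y|\ell)\le(D+\kappa(\theta_*))(n-b)+Db+o(n)\ ,\qquad H(y|\ell)\le n-b+o(n)\ .
\end{equation}
Comparison with (\ref{eq:b}) and (\ref{eq:a}), using $H(x)\le Dn$, shows that
\[
(\gamma-\kappa(\theta_*))(n-b)\le(D-2\gamma)b+o(n)\ ,\qquad b\le(1-\gamma)n+o(n)\ .
\]
We conclude that \emph{if $\gamma>\kappa(\theta_*)$, then}
\begin{equation}
\label{eq:main}
\gamma<D/2\qquad\text{and}\qquad\gamma\,(\gamma-\kappa(\theta_*))\le(D-2\gamma)(1-\gamma)\ .
\end{equation}
In particular, every mask satisfies
\begin{equation}
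\label{eq:all}
\kappa\le\gamma\le\max(\kappa,D/2)\ .
\end{equation}
If $D_{\min}\le D/2$ then $\kappa\ge D/2$, so $\gamma=\kappa$, and (\ref{eq:R2}) is proved.

\section{The Sierpinski carpet and related fractals}
\label{sec:4}

Let $S$ be the sum of the squares of the numbers of cells in the rows of the mask. Then $S_n(0)=S^n$, and the horizontal direction has exponent $\kappa_0=\kappa(0)=\log(S/M)$. Whenever $\gamma=\kappa_0$, the bounds (\ref{eq:sandwich}) give
\begin{equation}
\label{eq:rows}
\beta(\alpha)=\log\frac{M^2}{S}+\alpha\log\frac SM\ .
\end{equation}
For example, suppose that $N$ is prime and that no direction modulo $N$ has $A_1>S$. Then $\kappa=\kappa_0$ by (\ref{eq:irr}) and (\ref{eq:rat}), so (\ref{eq:rows}) follows from (\ref{eq:all}) if $S^2\ge M^3$. This covers, among others, every $3\times3$ mask whose rows contain $(3,3,1)$, $(3,2,0)$ or $(3,1,0)$ cells.

We now turn to the masks (i)--(iv), for which (\ref{eq:rows}) is the formula (\ref{eq:R3}). In each case the columns give the same $S$ as the rows, and $\frac12<\kappa_0<D/2$. Call the two axes \emph{principal} directions. For the gasket the slope $-1$ is also principal: relabelling the digits by $(d_1,d_2)\mapsto(d_1,1-d_1-d_2)$ is an affine symmetry of $K_n$, which takes tubes of slope $\theta$ to tubes of slope $-1-\theta$. Put
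\begin{equation}
\lambda=(D-2\kappa_0)(1-\kappa_0)\ .
\end{equation}
This is the largest gain which (\ref{eq:main}) allows. We shall show that more than this is lost by departing from a principal direction. The losses are expressed by two constants, $S'$ and $Q$, which are listed in table \ref{tab:1} and justified below.

\begin{table}[ht]
\centering
\begin{tabular}{cccccccccc}
\hline
&$N$&$M$&$S$&$\kappa_0$&$S'$&$Q$&$\lambda$&$\kappa_0\log\frac{S}{S'}$&$(\kappa_0-\frac12)\log\frac{S^2}{Q}$\\
\hline
(i)&3&8&22&0.92080&21.83&470.5&0.0041&0.0064&0.0108\\
(ii)&3&6&14&0.77124&13.27&172.6&0.0203&0.0375&0.0313\\
(iii)&3&5&11&0.71768&9.86&97.1&0.0084&0.0714&0.0435\\
(iv)&2&3&5&0.73697&4.81&22.91&0.0293&0.0411&0.0298\\
\hline
\end{tabular}
\caption{\label{tab:1}Constants for the masks in (\ref{eq:R3}). The entries for $\lambda$ are upper bounds, and those in the last two columns are lower bounds. Both of the last two columns exceed $\lambda$.}
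\end{table}

First we sharpen the inequality $A_r\le A_1^r$. For a multiset of integers, let $A'$ be the number of ordered pairs of elements with difference $1$ modulo $N$, and let $G$ be the number with difference $0$ modulo $N^2$. When $N=2$ or $3$, every non-zero residue occurs $A'$ times. A pair of words counted by $A_r$ thus has $A_1$ admissible extensions if its values are congruent modulo $N^{r+1}$, and $A'$ otherwise. There are at most $GA_{r-1}$ pairs of the first kind, because their first $r-1$ letters prescribe the difference of the last letters modulo $N^2$. Hence $A_{r+1}\le A'A_r+(A_1-A')GA_{r-1}$, and
\begin{equation}
\label{eq:rec}
A_r=O(\zeta^r)\ ,\qquad\text{where $\zeta>0$ solves}\quad\zeta^2=A'\zeta+(A_1-A')G\ .
\end{equation}

Let $w(j)$ be the number of pairs $z,z'\in K_r$ with $N^r(z_2-z_2')=j$. Let $\tilde w(j)$ be the number with $z_2=z_2'$ and $N^r(z_1-z_1')=j$. These functions count the $r$-letter words of value $j$ in the multisets
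\[
W=\{d_2-d_2':\ d,d'\in\Lambda\}\ ,\qquad\widetilde W=\{d_1-d_1':\ d,d'\in\Lambda,\ d_2=d_2'\}\ .
\]
After reduction modulo $N^r$ their sums of squares are $A_r(W)$ and $A_r(\widetilde W)$, and before reduction they are no larger. For $N=3$,
\[
A_1(W)=S^2+\tfrac12(M^2-S)^2\ ,\qquad A_1(\widetilde W)=M^2+\tfrac12(S-M)^2\ ,
\]
which gives $(1366,162)$, $(438,68)$ and $(219,43)$ in cases (i)--(iii). In these cases $Q^2\ge A_1(W)A_1(\widetilde W)$. For the gasket, $W$ and $\widetilde W$ contain $(-1,0,1)$ with multiplicities $(2,5,2)$ and $(1,3,1)$. The triples $(A_1,A',G)$ are $(41,40,33)$ and $(13,12,11)$, so the roots in (\ref{eq:rec}) are $20+\sqrt{433}$ and $6+\sqrt{47}$. Their product is less than $22.91^2$. In all four cases, therefore,
\begin{equation}
\label{eq:Q}
\|w\|_2\,\|\tilde w\|_2=O(Q^r)\ .
\end{equation}

Next we show that
\begin{equation}
\label{eq:gap}
N^{D+\kappa(\theta)}\le S'\qquad\text{in every direction which is not principal.}
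\end{equation}
For irrational slopes the left-hand side is $M^2/N<S'$, by (\ref{eq:irr}). For rational slopes we use (\ref{eq:rat}), with $F=a_1z_1+a_2z_2$ and $a_1a_2\ne0$.

Suppose first that $N$ divides one of the coefficients. For the gasket this can always be arranged, by the symmetry described above. Transposing if necessary, write $a_1=N^ra$, where $r\ge1$ and $N$ divides neither $a$ nor $a_2$. For $z,z'\in K_{2r}$, separate the two halves of the digits by writing $N^{2r}(z-z')=\Delta+N^r\Delta'$. Then $F(\Delta+N^r\Delta')\equiv0$ modulo $N^{2r}$ if and only if $\Delta_2=0$ and $a\Delta_1+a_2\Delta_2'\equiv0$ modulo $N^r$. By the Cauchy--Schwarz inequality,
\[
A_{2r}(F(\Lambda))\le[A_r(W)A_r(\widetilde W)]^{1/2}\le[A_1(W)A_1(\widetilde W)]^{r/2}\ .
\]
The resulting bound $[A_1(W)A_1(\widetilde W)]^{1/4}$ is less than $21.69$, $13.14$, $9.86$ and $4.81$ in the four cases, as required.

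Now suppose that $N=3$ divides neither coefficient, and apply (\ref{eq:rec}) to $F(\Lambda)$. Two vectors in $\{-2,\ldots,2\}^2$ on which $F$ vanishes modulo $9$ have a determinant which is divisible by $9$ and has modulus at most $8$, so they are parallel. Thus $G$ counts pairs of cells which are aligned in a single direction, and this direction is not an axis.

In case (i) the residues of $F$ modulo $3$ occur $3$, $3$ and $2$ times, so $A_1=22$ and $A'=21$. The complete $3\times3$ grid has at most $1+4+9+4+1=19$ pairs aligned in an oblique direction, and deleting a cell removes at least one. Hence $G\le18$ and $\zeta\le(21+\sqrt{513})/2<21.83$.

In case (ii), $A_1=12$ if $a_1\equiv-a_2$ modulo $3$. Otherwise $A_1=14$ and $A'=11$, and the direction of alignment is $(1,-1)$, $(1,2)$ or $(2,1)$. These give $10$, $8$ and $8$ pairs, so $\zeta\le(11+\sqrt{241})/2<13.27$. In case (iii), $A_1=9$. This proves (\ref{eq:gap}).

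We return to the random covers of section \ref{sec:3}. Define $q$ by $N^{-q-1}<|\theta|\le N^{-q}$, with $q=n$ if $\theta=0$. As well as $\fl{n\theta}$, we prescribe the values of $q$ and $\fl{nN^q\theta}$, and for the gasket also the corresponding quantities for $-1-\theta$. If the limiting slope $\theta_*$ were not principal, then $\gamma\ge\kappa_0$, (\ref{eq:gap}) and (\ref{eq:main}) would give
\[
\kappa_0\log(S/S')\le\gamma\,(\gamma-\kappa(\theta_*))\le(D-2\gamma)(1-\gamma)\le\lambda\ ,
\]
contrary to table \ref{tab:1}. Relabelling the digits of the gasket changes none of the entropies, so we may assume that $\theta_*=0$. Then $q\to\infty$. Let $b_1$ and $b_2$ be the numbers of elements of $B$ in $(0,q]$ and in $(q,n]$. Cut $(0,n]$ into stretches of length $q$, and cut each stretch in the same way into blocks of fixed length $L$. Only $o(n)$ positions are left over.

The first $q$ digits cannot distinguish the tube from a horizontal one. Let $\rho(z)=z_2$ denote the row of a point of $K_L$. Both $x_2$ and $y_2$ equal $c+O(N^{-q})$. For a block $J\subset(0,q]$, the tube therefore nearly determines $\rho(y_J)$, and $\rho(x_J)$ and $\rho(y_J)$ nearly determine each other. By (\ref{eq:pairs}),
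\begin{align*}
H(x_J)+h_J&\le H(x_J)+H(y_J|\rho(y_J))+O(1)\\
&=\tfrac12\big[H(x_J)+H(x_J|\rho(x_J))\big]+\tfrac12\big[H(y_J)+H(y_J|\rho(y_J))\big]+O(1)\\
&\le(D+\kappa_0)L+O(1)\ .
\end{align*}
For the later blocks $H(x_J)+h_J\le(D+1)L+O(1)$, and for blocks inside $B$ we use $H(x_J)\le DL$ and (\ref{eq:c}). Summing, and comparing with (\ref{eq:a}), gives $\gamma n\le\kappa_0(q-b_1)+(n-q-b_2)+o(n)$. Since $\gamma\ge\kappa_0$, this implies $(1-\kappa_0)(n-q)\ge\kappa_0b_1+b_2-o(n)$, which is the same as
\begin{equation}
\label{eq:budget}
n-q-b_1-2b_2\ge\frac{2\kappa_0-1}{1-\kappa_0}\,b-o(n)\ .
\end{equation}

The tilt of the tube couples digits which are $q$ places apart, and this improves (\ref{eq:upper}). Suppose that $q<n$, and pass to a subsequence along which $N^q\theta$ converges uniformly to $t_*$, where $1/N\le|t_*|\le1$. Consider two blocks $J=(i,i+L]$ and $J'=J+q$ in $(0,n]$. Multiplying $y_2=\theta y_1+c+O(N^{-n})$ by $N^{i+q}$ shows that $(\ell,y_{\le i})$ determines $(y_{J'})_2-t_*(y_J)_1$ modulo $1$, to within $O(N^{-L})$. This quantity is bounded, so $(\ell,y_{\le i})$ nearly determines
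\[
f(y_J,y_{J'})=\Big(\rho(y_J),\ \big\lfloor N^L\big((y_{J'})_2-t_*(y_J)_1\big)\big\rfloor\Big)\ .
\]
The number of pairs of elements of $K_L\times K_L$ with equal values of $f$ is at most
\[
\sum_{|j-t_*j'|<1}w(j)\,\tilde w(j')\le C\|w\|_2\|\tilde w\|_2=O(Q^L)\ ,
\]
where $r=L$, and we have used the fact that each $j$ and each $j'$ occurs in $O(1)$ terms. Also $h_J+h_{J'}\le H(y_J,y_{J'}|\ell,y_{\le i})$. It follows from (\ref{eq:pairs}) that
\begin{equation}
\label{eq:two}
H(y_J,y_{J'})+h_J+h_{J'}\le L\log Q+O(1)\ .
\end{equation}
Compared with two applications of (\ref{eq:block}), this saves $L\log(S^2/Q)$.

There are at least $n-q-b_1-2b_2$ positions $j\le n-q$ such that neither $j$ nor $j+q$ belongs to $B$. At least half of them lie in stretches of the same parity, and the corresponding pairs of blocks are disjoint. We bound $H(y)$ by the sum of the entropies of these pairs and of the remaining single blocks. The derivation of (\ref{eq:upper}) then gives
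\begin{equation}
\label{eq:better}
H(y)+H(y|\ell)\le(D+\kappa_0)(n-b)+Db-\tfrac12(n-q-b_1-2b_2)\log\frac{S^2}{Q}+o(n)\ .
\end{equation}
When $q=n$ this is just (\ref{eq:upper}). By (\ref{eq:budget}) and the last column of table \ref{tab:1}, the term subtracted in (\ref{eq:better}) is at least
\[
\frac{\lambda b}{1-\kappa_0}-o(n)=(D-2\kappa_0)b-o(n)\ .
\]
The right-hand side of (\ref{eq:better}) is thus at most $(D+\kappa_0)(n-b)+2\kappa_0b+o(n)$. Comparison with (\ref{eq:b}) gives $(\gamma-\kappa_0)(n+b)\le o(n)$. Hence $\gamma=\kappa_0$, and (\ref{eq:R3}) is proved.

\section{Concluding remarks}
\label{sec:5}

We have proved the lower bound on $\beta(\alpha)$ proposed in \cite{WKM}, and calculated the exponent exactly for a class of fractals which need not be Cartesian products. The results include all four of the $3\times3$ substitution fractals pictured in that paper (sets A, B, D and E). They explain why the numerical curves for A and B coincide: the exponent is the same whichever single cell is deleted. They also prove that the two sets in (\ref{eq:masks}), which have equal dimension, have different exponents for every $0<\alpha<1$. These are approximately $0.631+\alpha$ and $0.860+0.771\alpha$.

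The partial dimensions of \cite{GP,Gra} rest on the hypothesis that efficient covers align with a preferred axis. Equation (\ref{eq:R2}) justifies the exponent which this hypothesis predicts, without assuming a product structure: the partial dimensions are $D_{\min}$ across the ellipse and $D-D_{\min}$ along it. The example leading to (\ref{eq:counter}) shows that the prediction can fail, even for a self-similar set.

For a general square mask with $D_{\min}>D/2$ we have only the bounds (\ref{eq:sandwich}), (\ref{eq:main}) and (\ref{eq:all}), and we have not shown that $\beta$ exists. For the rectangular masks and the dynamical examples of \cite{WKM}, only (\ref{eq:R1}) applies, and the calculation of $\beta(\alpha)$ remains to be done.

\end{document}
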